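\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\etal}{\emph{et al.}}

\title{Approximating Multiple-Interval Packing Beyond the Natural LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multiple-interval packing, each item occupies up to $t$ intervals and we seek a heaviest set of
disjoint items. The best known approximation ratio is $2t$, obtained by rounding the natural LP
(Bar-Yehuda \etal, \emph{SIAM J.\ Computing}, 2006). We determine whether the factor $2$ is needed.
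For the LP it is: the integrality gap is at least $2t-1$, and at least $2t-2$ for separated
intervals. This disproves conjectures of Aharoni, Kaiser and Zerbib on fractional covers and edge
colorings (\emph{Combinatorica}, 2017). For algorithms it is not: using \emph{non-uniform
attenuation} of priorities, we obtain a deterministic polynomial-time algorithm with ratio
$(1+\epsilon)(t+\sqrt{t^2+4t})/2<(1+\epsilon)(t+1)$. For $t=2$ the ratio drops from $4$ to $2.733$.
The algorithm applies to all $t$-perfectly orientable graphs.
\end{abstract}

\section{Introduction}

Packing problems in which an item occupies several intervals arise in scheduling, in sequence
alignment and in combinatorial geometry (e.g., \cite{BHNSS06,BNR96,Gy85,Ka97,Ta95}). With $t$
intervals per item, the known bounds on the approximation ratio, on the integrality gap and on the
chromatic number all contain the factor $2t$. They share one proof. The conflicts can be oriented so
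that every item has out-degree at most $t$, measured in LP mass, and hence some item has total degree
at most $2t$.

The same doubling is at the center of the algorithm of Brubach, Sankararaman, Srinivasan and
Xu~\cite{BSSX18} for column-sparse packing, which colors a conflict digraph of out-degree $d$ with
$2d+1$ colors. We start from their view of contention resolution as a problem on such a digraph, and
two of our steps loosely resemble their ideas of non-uniform attenuation and multiple chances. We show that the doubling
cannot be avoided by any rounding of the natural LP for multiple intervals, contrary to conjectures of
Aharoni, Kaiser and Zerbib~\cite{AKZ17}. We then avoid it with a stronger LP.

\subsection{Preliminaries and Main Results}

A \emph{$t$-interval} is a union of at most $t$ closed intervals of the real line. A family of
$t$-intervals is \emph{separated} if there are $t$ disjoint segments, called tracks, such that every
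member consists of one interval in each track. We are given a family $V$ of $n$ such \emph{items}
with rational weights $w_v>0$. A \emph{packing} is a set of pairwise disjoint items, and $\OPT$ is
the largest weight of a packing. The natural LP is
\begin{equation}\label{eq:natural}
\textstyle\max\big\{w\cdot x:\ \sum_{v:\,p\in v}x_v\le 1\ \text{ for every point } p,\quad x\ge0\big\}.
\end{equation}
For a vector $z$ and a set $S$ we write $z(S)=\sum_{v\in S}z_v$, and we put $\wmax=\max_v w_v$.

\xhdr{The natural LP and the Aharoni--Kaiser--Zerbib conjectures.}
For unit weights, write $\nu$ for $\OPT$ and $\tau^*$ for the value of~\eqref{eq:natural}; by
duality, $\tau^*$ is the fractional cover number. Let $\Delta$ be the largest number of items through
a point, and let $\chi_e$ be the least number of packings that cover $V$. Alon~\cite{Al98} proved
$\tau^*\le 2t\nu$, and the bound $2t$ on the integrality gap holds for all weights
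\cite{BHNSS06,AKZ17}. An argument of Gy\'arf\'as~\cite{Gy85} gives $\chi_e\le 2t(\Delta-1)$ for
$\Delta\ge2$. Aharoni, Kaiser and Zerbib conjectured that the factor $2$ can be removed. We state the
unweighted, separated forms, which are the weakest.

\begin{conjecture}[Aharoni \etal~\cite{AKZ17}]\label{conj:akz}
Every separated family of $t$-intervals satisfies (i) $\tau^*\le t\nu$ and (ii) $\chi_e\le t\Delta$.
\end{conjecture}

Both parts are false for every $t\ge3$. In fact the known upper bounds are nearly exact.

\begin{theorem}\label{thm:gap}
Let $q\ge1$ be an integer.
\begin{enumerate}[label=(\alph*),nosep]
\item For $t\ge2$ there are $(2t-1)q$ pairwise intersecting $t$-intervals with $\Delta=q+1$.
\item For $t\ge3$ there is a separated family of $(2t-2)q$ pairwise intersecting $t$-intervals with
$\Delta=q+1$.
\end{enumerate}
Hence the worst-case values of $\tau^*/\nu$ and of $\chi_e/\Delta$ lie in $[2t-1,2t]$ for general
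families, and in $[2t-2,2t]$ for separated families.
\end{theorem}

\xhdr{Approximation algorithms.}
Bar-Yehuda, Halld\'orsson, Naor, Shachnai and Shapira~\cite{BHNSS06} gave a $2t$-approximation in
2002. To our knowledge it has not been improved for general weighted instances, even for $t=2$. By
Theorem~\ref{thm:gap}, no analysis against~\eqref{eq:natural} can beat $2t-1$. Our main result is the
following. Put
\[
c_t=\frac{t+\sqrt{t^2+4t}}{2}<t+1 .
\]

\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$ there is a deterministic polynomial-time algorithm with approximation
ratio $(1+\epsilon)c_t$ for packing weighted $t$-intervals. The degree of the polynomial does not
depend on $t$.
\end{theorem}

In particular, we get the ratios $2.733$ for $t=2$ and $3.792$ for $t=3$, in place of $4$ and $6$.

\xhdr{Perfectly orientable graphs.}
We use only one property of intervals. In a graph $G=(V,E)$, let $N(v)$ be the neighborhood of $v$,
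let $N[v]=N(v)\cup\{v\}$, and let $N[T]=\bigcup_{v\in T}N[v]$. Given an orientation, $N^+[v]$ consists
of $v$ and its out-neighbors. We call it a \emph{$t$-orientation} if every independent subset of
every $N^+[v]$ has at most $t$ elements. Graphs that have one are called $t$-perfectly orientable;
see Kammer and Tholey~\cite{KT14}, who ask for a cover by $t$ cliques, and Chekuri and
Quanrud~\cite{CQ23}. The ratio known for this class is also $2t$.

\begin{theorem}\label{thm:orient}
Fix $\epsilon>0$. Given a weighted graph with a $t$-orientation, where $t\ge1$, one can find in
deterministic polynomial time an independent set whose weight is at least $1/((1+\epsilon)c_t)$ times
the maximum.
\end{theorem}

Theorem~\ref{thm:main} is a special case. If two items meet, choose two of their intervals that meet.
The larger of the two left endpoints lies in both items; orient the edge away from the item to which
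this endpoint belongs, breaking ties arbitrarily. Every item in $N^+[v]$ then contains one of the at
most $t$ left endpoints of $v$, so this is a $t$-orientation of the intersection graph.

\subsection{Our Techniques}

\xhdr{Paying for a conflict once.}
A greedy analysis pays for every conflict twice, since either endpoint may block the other. We give
each item a priority $\pi_v$, and let $s$ block $v$ only to the extent
\[
b(s,v)=\frac{\pi_s}{\pi_s+\pi_v}.
\]
As $b(s,v)+b(v,s)=1$, each conflict is now paid for once. Two things remain to be arranged: every item
must be able to afford what it blocks, and every rejected item must be blocked to a total extent of
about $1$.

\xhdr{Non-uniform attenuation.}
In~\cite{BSSX18}, sampling probabilities are attenuated by item-dependent amounts in order to balance
the guarantees of different items. We attenuate priorities instead. An item that blocks more than its
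weight can pay for has its priority lowered, and a convex potential shows that this process stops.
Before that, we sort the items into layers within which such a balance is possible. The layers combine
the fractional local ratio method of~\cite{BHNSS06} with the decomposition of a graph by density
\cite{Fu80}. The function $b$ is the Bradley--Terry rule, and the balancing step is a variant of the
classical problem of fitting it to given scores~\cite{Fo57}.

\xhdr{Multiple chances, or a cut.}
A rejected item gets further chances to enter the solution through small swaps that raise the total
priority. We analyze swaps around one chosen item, in the manner of Berman~\cite{Be00}. When no swap
helps, the items that are insufficiently blocked by a chosen item satisfy a valid inequality with
right-hand side $1$. If the fractional solution violates this inequality, we hand it to the ellipsoid
method, as in the round-or-cut scheme of Carr \etal~\cite{CFLP00}. Otherwise the total shortfall
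increases the ratio by less than $1$.

\xhdr{The gap examples.}
The example discussed in~\cite{BSSX18}, due to Bansal \etal~\cite{BKNS12}, places $2k-1$ items on a
cyclic tournament, each large in one constraint and tiny in $k-1$ others. We replace large entries by
long intervals and tiny entries by points, and replace each item by $q$ items. The separated case needs
a different tournament and one additional track.

\subsection{Other Related Work}

If no interval properly contains another, then the neighborhood of an item has at most $2t$
independent items, and Berman's algorithm~\cite{Be00} has ratio $t+\frac12+\epsilon$; see
\cite{Ne23,TW23} for refinements. If the $t$-orientation is acyclic, then the local ratio method has
ratio $t$ \cite{AADK02,YB12}. Theorem~\ref{thm:orient} comes within an additive constant of both
bounds with neither assumption. Separated $t$-interval packing contains $t$-dimensional matching, which
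for large $t$ cannot be approximated within $t/(12+\epsilon)$ unless
$\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{LST25}.

That small cliques allow a degree bound to be halved goes back to Fajtlowicz~\cite{Fa78} and to the
fractional form of Reed's conjecture~\cite{MR02}; these results concern the maximum degree, which is
unbounded here. Chan and Lau~\cite{CL12} used clique inequalities to halve the integrality gap of
unweighted set packing. Goemans and Pan~\cite{GP26} recently passed the gap of the natural LP for
demand matching with a stronger LP. For integral covers of $t$-intervals, Tardos~\cite{Ta95} and
Kaiser~\cite{Ka97} proved quadratic bounds by topological methods.

\subsection{Outline}

Section~\ref{sec:alg} presents and analyzes the algorithm, proving Theorems~\ref{thm:main}
and~\ref{thm:orient}. Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}. Section~\ref{sec:apps} lists
further applications, and Section~\ref{sec:open} states what remains open. Appendix~\ref{app:tech}
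contains two elementary estimates and the two published results on which the algorithm relies.

\section{Packing in Perfectly Orientable Graphs}\label{sec:alg}

Throughout this section $G=(V,E)$ has a given $t$-orientation, and $\OPT$ is the largest weight of an
independent set. We may assume that all weights are positive and that $\epsilon\le1$.

\subsection{Algorithm}

Let $M=\lceil 20/\epsilon\rceil$ and $\delta=1/M$. Let $\kappa_*$ be the positive root of
$\kappa_*^2=t(1-\kappa_*)$, and set
\[
\kappa=\lceil M\kappa_*\rceil/M,\qquad \mu=\kappa^2,\qquad \lambda=2\kappa-\kappa^2 .
\]
By Lemma~\ref{lem:param},
\begin{equation}\label{eq:param}
\tfrac14\le\mu\le\lambda\le1\qquad\text{and}\qquad (t+\mu)/\lambda\le(1+2\delta)c_t .
\end{equation}

\xhdr{The algorithm of Bar-Yehuda \etal~\cite{BHNSS06}.}
The indicator vector of every independent set satisfies
\begin{equation}\label{eq:base}
x\in[0,1]^V,\qquad x(N^+[v])\le t\quad\text{for all }v\in V .
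\end{equation}
For such an $x$, averaging gives an item $v$ with $x(N[v])\le2t$. Their algorithm subtracts $w_v$ from
the weights in $N[v]$, recurses on the items whose weight remains positive, and finally adds $v$ if it
fits.

\xhdr{Our algorithm.}
Call an inequality $\sum_v\alpha_vx_v\le1$ \emph{short} if all $\alpha_v$ lie in
$\{0,\delta,2\delta,\dots,1\}$ and the indicator vector of every independent set satisfies it. Our LP
consists of~\eqref{eq:base} and all short inequalities. We do not solve it explicitly. Given $x$
satisfying~\eqref{eq:base}, Algorithm~\ref{alg:round} either rounds $x$ or finds a short inequality
that $x$ violates. It removes whole layers of items where the algorithm above removes one, and it uses
the set function
\[
f(S)=\sum_{v\in S}\Big(\mu x_v+\frac{x_v^2}{2}\Big)+\sum_{uv\in E:\ u,v\in S}x_ux_v .
\]
For an item $s$ in a layer $A$, the \emph{load} of $s$ under priorities $\pi$ is
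\[
\ell_s=\mu+\sum_{v\in N[s]\cap A}x_v\,b(s,v),\qquad\text{where }b(s,v)=\frac{\pi_s}{\pi_s+\pi_v}.
\]
The sum includes the term $v=s$, for which $b(s,s)=1/2$.

\begin{algorithm}[!ht]
\caption{Rounding or cutting a vector $x$ that satisfies \eqref{eq:base}}\label{alg:round}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item\label{st:layers} \textbf{Layers.} Let $U=\{v:x_v\ge\delta/n\}$, $R=U$ and $r=w$. For
$j=1,2,\dots$, while $R\ne\emptyset$: choose a nonempty $A_j\subseteq R$ minimizing
$\sum_{v\in A_j}x_vr_v/f(A_j)$, and call the minimum $z_j$. Remove $A_j$ from $R$, and for each $s$
still in $R$ subtract $z_j\,x(N(s)\cap A_j)$ from $r_s$. Put $y_v=z_j$ for $v\in A_j$.

\item\label{st:att} \textbf{Attenuation.} Let $\pi_v=(1+\delta)^{-h_v}$, where initially $h_v=0$. In
each layer, while some item $s$ has $\ell_s>(1+\delta)^2r_s/y_s$, increase $h_s$ by $1$.

\item\label{st:bands} \textbf{Bands.} In each layer, classify the items by $\lfloor h_v/M^2\rfloor$
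modulo $M$, and discard the items of a residue class of least $x$-mass. Each maximal run of
non-discarded values of $\lfloor h_v/M^2\rfloor$ defines a \emph{band} of items. Order the bands by
decreasing layer index, and within a layer by decreasing priority.

\item\label{st:swap} \textbf{Multiple chances.} Let $I=\emptyset$. For each band in order:
\begin{enumerate}[nosep]
\item Let $B$ be the set of items of the band with no neighbor in $I$, and let $J=\emptyset$.
\item While some independent $T\subseteq B$ with $|T|\le M+1$ has $\pi(T)>\pi(J\cap N[T])$, replace
$J$ by $(J\setminus N[T])\cup T$.
\item For $v\in B$, let $J_v=J\cap N[v]$, let $\sigma(v)$ be an item of highest priority in $J_v$, and
put
\[
a_v=\frac{\max\{0,\ \pi_v-\pi(J_v\setminus\{\sigma(v)\})\}}{\pi_{\sigma(v)}},\qquad
\alpha_v=\frac{\lfloor Ma_v\rfloor}{M}.
\]
\item If $\sum_{v\in B:\,\sigma(v)=s}\alpha_vx_v\le1$ fails for some $s\in J$, stop and return this
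inequality. Otherwise add $J$ to $I$.
\end{enumerate}

\item Return $I$.
\end{enumerate}
\end{algorithm}

\xhdr{Example.}
Consider the family of Theorem~\ref{thm:gap}(a), with unit weights and $x_v=1/(q+1)$. Its intersection
graph is complete. All items form one layer, no item is attenuated, and $J$ consists of a single item.
Every $\alpha_v$ equals $1$, so the algorithm returns the inequality $x(V)\le1$, which removes the gap.

\subsection{Analysis}

Let $Y=\sum_{v\in U}x_vy_v$. We compare both $w\cdot x$ and $w(I)$ with $Y$, in three parts.
\begin{itemize}[itemsep=1pt]
\item \textbf{Part 1} (Lemma~\ref{lem:layers}). The layers account for the LP value, and each conflict
is counted once.
\item \textbf{Part 2} (Lemma~\ref{lem:att}). Attenuation ends, after which every item can pay for its
load.
\item \textbf{Part 3} (Lemma~\ref{lem:swap}). After the swaps, every item is either sufficiently
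blocked or has a large coefficient in a short inequality.
\end{itemize}
Below, $r_s$ denotes its value at the time when $s$ is put into a layer, unless we say otherwise. Thus
\begin{equation}\label{eq:resid}
w_s=r_s+\sum_{i<j}z_i\,x(N(s)\cap A_i)\qquad\text{for }s\in A_j .
\end{equation}

\begin{lemma}\label{lem:layers}
Step~\ref{st:layers} takes polynomial time, and $0<z_1\le z_2\le\cdots$. For every $S\subseteq A_j$ we
have $\sum_{s\in S}x_sr_s\ge z_jf(S)$. Moreover, $w\cdot x-\delta\wmax\le(t+\mu)Y$.
\end{lemma}

\begin{lemma}\label{lem:att}
In each layer, Step~\ref{st:att} ends after at most $8n^3/\delta^3$ iterations. At the end,
$y_s\ell_s\le(1+\delta)^2r_s$ for every $s\in U$.
\end{lemma}

\begin{lemma}\label{lem:swap}
For each band, Step~\ref{st:swap}(b) ends after at most $n(M+1)^{M^3}$ swaps, with $J$ independent and
every $J_v$ nonempty. The inequalities tested in Step~\ref{st:swap}(d) are short, and every $v\in B$
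satisfies
\[
\sum_{s\in J_v}b(s,v)+\mu\alpha_v\ \ge\ (1-\delta)\lambda .
\]
\end{lemma}

We first deduce the main theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
By the three lemmas, Algorithm~\ref{alg:round} runs in polynomial time for fixed $M$, and any
inequality that it returns is short and violated by $x$. Suppose that it returns a set $I$. This set is
independent by construction. We claim that
\begin{equation}\label{eq:round}
w(I)\ \ge\ (1-\delta)^5\,\frac{\lambda}{t+\mu}\,\big(w\cdot x-\delta\wmax\big).
\end{equation}

For $s,v\in U$, define $\gamma(s,v)$ to be $1$ if $s$ lies in a layer of larger index than $v$, to be
$b(s,v)$ if they lie in the same layer, and to be $0$ otherwise. Let $W\subseteq U$ be the set of items
not discarded in Step~\ref{st:bands}. Put $\alpha_v=0$ for those $v\in W$ that had a neighbor in $I$
when their band was reached. Then every $v\in W$ satisfies
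\begin{equation}\label{eq:cover}
(1+\delta)\sum_{s\in I\cap N[v]}\gamma(s,v)+\mu\alpha_v\ \ge\ (1-\delta)\lambda .
\end{equation}
Indeed, if $v$ had no neighbor in $I$ when its band was reached, this follows from
Lemma~\ref{lem:swap}. Otherwise $v$ has a neighbor $s\in I$ in an earlier band. If $s$ is in a layer of
larger index, then $\gamma(s,v)=1$. If it is in the same layer, then a discarded value separates the
two bands, so $h_v-h_s\ge M^2$. Hence $\pi_s/\pi_v\ge(1+\delta)^{M^2}\ge M$, and
$\gamma(s,v)\ge1/(1+\delta)$. In both cases the left side of~\eqref{eq:cover} is at least
$1\ge\lambda$.

Multiply~\eqref{eq:cover} by $x_vy_v$ and sum over $v\in W$. Since $y$ is constant on each layer, and
at most a $\delta$ fraction of the mass of each layer is discarded, the right side sums to at least
$(1-\delta)^2\lambda Y$. On the left side, \eqref{eq:resid} and the definition of the load give, for
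each $s\in I$,
\[
\sum_{v\in N[s]\cap W}x_vy_v\,\gamma(s,v)\ \le\ (w_s-r_s)+y_s(\ell_s-\mu).
\]
Since every test in Step~\ref{st:swap}(d) was passed and $y_v=y_{\sigma(v)}$, we also have
$\sum_{v\in W}x_vy_v\alpha_v\le\sum_{s\in I}y_s$. By Lemma~\ref{lem:att}, and because $w_s\ge r_s$,
\[
(1-\delta)^2\lambda Y\ \le\ (1+\delta)\sum_{s\in I}\big(w_s-r_s+y_s\ell_s\big)\ \le\
(1+\delta)^3w(I).
\]
Lemma~\ref{lem:layers} and the bound $1/(1+\delta)\ge1-\delta$ now give~\eqref{eq:round}.

It remains to find a suitable $x$. For each value $\beta=\wmax(1+\delta)^i\le n\wmax$, $i\ge0$, let
$P_\beta$ be the polytope defined by~\eqref{eq:base}, by $w\cdot x\ge\beta$, and by all short
inequalities. Run the ellipsoid method (Theorem~\ref{thm:ell}) on $P_\beta$. At a query point $x$,
first test~\eqref{eq:base} and $w\cdot x\ge\beta$. If these hold, call Algorithm~\ref{alg:round}. If it
returns an inequality, use that as the separating hyperplane. If it returns a set, record the set and
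end this run. Output the heaviest set recorded over all $\beta$.

Since $\wmax\le\OPT\le n\wmax$, one of the values satisfies $\beta\le\OPT<(1+\delta)\beta$. For this
value $P_\beta$ is nonempty, as it contains an optimal solution. If no set were recorded, every query
would have been answered by a valid separating hyperplane, and the method would have declared $P_\beta$
empty. So a set $I$ is recorded at some $x$ with $w\cdot x\ge\beta\ge\wmax$. For this $x$ we have
$w\cdot x-\delta\wmax\ge(1-\delta)\beta\ge(1-\delta)^2\OPT$. By~\eqref{eq:round} and~\eqref{eq:param},
\[
\frac{\OPT}{w(I)}\ \le\ \frac{1+2\delta}{(1-\delta)^7}\,c_t\ \le\ \frac{1+2\delta}{1-7\delta}\,c_t\
\le\ (1+\epsilon)c_t ,
\]
where the last step uses $\delta\le\epsilon/20\le1/20$.
\end{proof}

\xhdr{Proof of Lemma~\ref{lem:layers}.}
For disjoint sets $A$ and $S$,
\[
f(A\cup S)=f(A)+f(S)+\sum_{s\in S}x_s\,x(N(s)\cap A).
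\]
Consider iteration $j$, and let $r$ and $r'$ be the residual weights before and after it. By the choice
of $A_j$, we have $\sum_{s\in S}x_sr_s\ge z_jf(S)$ for all $S\subseteq R$, with equality for $S=A_j$.
This includes the assertion about subsets of $A_j$. For $S\subseteq R\setminus A_j$, apply the
inequality to $A_j\cup S$ and subtract the equality for $A_j$. This gives
$\sum_{s\in S}x_sr'_s\ge z_jf(S)$. As $z_1>0$, it follows by induction that residual weights stay
positive and that $z_{j+1}\ge z_j$.

Each $A_j$ can therefore be found by Theorem~\ref{thm:dense}. Multiplying~\eqref{eq:resid} by $x_s$ and
summing over $s\in A_j$ gives
\begin{equation}\label{eq:tri}
\sum_{s\in A_j}w_sx_s=z_jf(A_j)+\sum_{i<j}z_i\sum_{s\in A_j}x_s\,x(N(s)\cap A_i).
\end{equation}
This is a triangular linear system for the $z_j$ with entries of polynomial size. Hence all numbers in
Step~\ref{st:layers} have polynomial size.

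Now sum~\eqref{eq:tri} over $j$. Since the $z_j$ are nondecreasing, an edge $uv$ inside $U$ contributes
$x_ux_v\min\{y_u,y_v\}$, whether or not its ends lie in the same layer. Bounding the minimum by the
value at the tail of the edge and using~\eqref{eq:base}, we get
\begin{align*}
\sum_{v\in U}w_vx_v
&=\sum_{v\in U}y_v\Big(\mu x_v+\frac{x_v^2}{2}\Big)+\sum_{uv\in E:\ u,v\in U}x_ux_v\min\{y_u,y_v\}\\
&\le\sum_{v\in U}x_vy_v\big(\mu+x(N^+[v])\big)\ \le\ (t+\mu)Y .
\end{align*}
The items outside $U$ contribute at most $\delta\wmax$ to $w\cdot x$. \qed

\xhdr{Proof of Lemma~\ref{lem:att}.}
The last assertion is the stopping condition, so we only have to count iterations. Fix a layer $A$, and
write $\rho_s=r_s/y_s$ and $\theta_s=\ln\pi_s\le0$. By Lemma~\ref{lem:layers},
\begin{equation}\label{eq:hall}
\sum_{s\in S}x_s\rho_s\ge f(S)\qquad\text{for all }S\subseteq A .
\end{equation}
Taking $S=\{s\}$ shows that $\rho_s\ge\mu\ge1/4$. Consider the potential
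\[
\Phi(\theta)=\sum_{uv\in E:\ u,v\in A}x_ux_v\ln\big(e^{\theta_u}+e^{\theta_v}\big)
+\sum_{s\in A}x_s\Big(\mu+\frac{x_s}{2}-\rho_s\Big)\theta_s .
\]
Initially $\Phi\le n^2$. We show that $\Phi$ is never negative. For $\xi\ge0$ let
$S_\xi=\{s\in A:\theta_s<-\xi\}$. Then
\[
\theta_s=-\int_0^\infty\mathbf 1[s\in S_\xi]\,d\xi,\qquad
\ln\big(e^{\theta_u}+e^{\theta_v}\big)\ge\max\{\theta_u,\theta_v\}
=-\int_0^\infty\mathbf 1[u,v\in S_\xi]\,d\xi .
\]
Therefore, by~\eqref{eq:hall},
\[
\Phi(\theta)\ \ge\ \int_0^\infty\Big(\sum_{s\in S_\xi}x_s\rho_s-f(S_\xi)\Big)d\xi\ \ge\ 0 .
\]

Next, $\partial\Phi/\partial\theta_s=x_s(\ell_s-\rho_s)$. An iteration lowers one coordinate $\theta_s$
by $\ln(1+\delta)\ge\delta/2$. During this move each $b(s,v)$, and hence $\ell_s$, shrinks by a factor
of at most $1+\delta$. So $\ell_s\ge(1+\delta)\rho_s$ throughout the move, and the derivative is at
least $x_s\delta\rho_s\ge\delta^2/(4n)$. Each iteration thus lowers $\Phi$ by at least $\delta^3/(8n)$,
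which proves the bound. In particular, the priorities are rationals of polynomial size. \qed

\xhdr{Proof of Lemma~\ref{lem:swap}.}
Within a band the values $h_v$ differ by less than $M^3$. As $1+\delta=(M+1)/M$, we can scale the
priorities in the band to positive integers that are at most $(M+1)^{M^3}$. A swap keeps $J$
independent and raises the integer $\pi(J)$, so the number of swaps is as claimed. At the end, the
choice $T=\{v\}$ shows that $\pi(J_v)\ge\pi_v$ for every $v\in B$. Hence $J_v\ne\emptyset$ and
$0\le a_v\le1$.

Fix $s\in J$, and suppose that some independent set $T\subseteq\{v\in B:\sigma(v)=s\}$ has
$\alpha(T)>1$. Take $T$ minimal. Then $\alpha_v\ge1/M$ for every $v\in T$, and so $|T|\le M+1$. Each
$v\in T$ has $\pi_v-\pi(J_v\setminus\{s\})=a_v\pi_s$. It follows that
\[
\pi(T)-\pi(J\cap N[T])\ \ge\ \sum_{v\in T}\big(\pi_v-\pi(J_v\setminus\{s\})\big)-\pi_s
\ \ge\ \big(\alpha(T)-1\big)\pi_s\ >\ 0 .
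\]
Thus $T$ is an improving swap, a contradiction. So the tested inequalities are short.

Finally, Lemma~\ref{lem:block} gives $\sum_{s\in J_v}b(s,v)\ge1/(1+a_v)$. By the AM--GM inequality,
\[
\frac1{1+a_v}+\mu a_v=\frac1{1+a_v}+\kappa^2(1+a_v)-\kappa^2\ \ge\ 2\kappa-\kappa^2=\lambda .
\]
Replacing $a_v$ by $\alpha_v$ loses at most $\mu\delta\le\lambda\delta$. \qed

\section{The Integrality Gap of the Natural LP}\label{sec:gap}

Both constructions use pairwise disjoint intervals of positive length, called \emph{hosts}. The items
are divided into groups of size $q$. Every host is a component of all the items of exactly one group.
Every other component of an item is a \emph{private point}: a point of a host, chosen to be different
from all other private points. Hence a point of the line lies in at most $q+1$ items, with equality at
the private points. (Short disjoint intervals would serve as well as points.)

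\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(a) Take a group and a host $H_i$ for each $i\in\mathbb Z_{2t-1}$. An item of group $i$ consists of
$H_i$ and a private point in each of $H_{i+1},\dots,H_{i+t-1}$. Two items of the same group share their
host. If $i\ne j$, then one of $j-i$ and $i-j$ lies in $\{1,\dots,t-1\}$ modulo $2t-1$, so the items of
one of these two groups have points in the host of the other.

(b) Take a group $(i,e)$ for each $i\in\{1,\dots,t-1\}$ and $e\in\{0,1\}$. Track $i\le t-1$ contains
two hosts $H_{i,0}$ and $H_{i,1}$. Track $t$ contains hosts $K_1,\dots,K_{t-1}$. An item of group
$(i,e)$ consists of
\begin{itemize}[nosep]
\item a private point of $H_{j,1-e}$ on track $j$, for each $j<i$;
\item the host $H_{i,e}$ on track $i$;
\item a private point of $H_{j,e}$ on track $j$, for each $j$ with $i<j\le t-1$;
\item on track $t$, the host $K_i$ if $e=0$, and a private point of $K_i$ if $e=1$.
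\end{itemize}
This is a separated family. Items of the same group share a host. Items of $(i,0)$ and $(i,1)$ meet on
track $t$. For $i<j$, items of $(i,e)$ and $(j,e)$ meet in $H_{j,e}$, while items of $(i,e)$ and
$(j,1-e)$ meet in $H_{i,e}$. So all items meet pairwise.

In both cases $\nu=1$ and $\chi_e=n$. The vector with all entries $1/(q+1)$ is feasible
for~\eqref{eq:natural}, so $\tau^*\ge n/(q+1)$. Thus both $\tau^*/\nu$ and $\chi_e/\Delta$ are at least
$n/(q+1)$, which tends to $2t-1$ in (a) and to $2t-2$ in (b) as $q\to\infty$. The upper bounds are
those of~\cite{Al98,Gy85}.
\end{proof}

Since $2t-2>t$ for $t\ge3$, both parts of Conjecture~\ref{conj:akz} fail for these $t$. For example,
$t=3$ and $q=4$ give $16$ separated $3$-intervals with $\nu=1$, $\Delta=5$, $\tau^*\ge16/5>3$ and
$\chi_e=16>15$. Without separation, both inequalities already fail for $t=2$ and $q=3$.

\section{More Applications}\label{sec:apps}

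Theorem~\ref{thm:orient} applies whenever a $t$-orientation can be computed. In each of the following
cases, the orientation argument gave the ratio $2t$ (see \cite{BHNSS06,HR11,KT14}).

\begin{corollary}
For every fixed $\epsilon>0$, maximum-weight independent set has a deterministic polynomial-time
$(1+\epsilon)c_t$-approximation in the following graphs, given their representations:
\begin{enumerate}[label=(\alph*),nosep]
\item intersection graphs of unions of $t$ subtrees of a tree;
\item intersection graphs of unions of $t$ arcs of a circle;
\item unions of $t$ chordal graphs on a common vertex set.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), root the tree; if two subtrees meet, then the top vertex of one lies in the other. In (b), if
two arcs meet, then the clockwise starting point of one lies in the other. Orient the edges as we did
for intervals. In (c), assign each edge to one of the chordal graphs containing it, and orient it
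forward along a perfect elimination ordering of that graph. In each case $N^+[v]$ is covered by $t$
cliques.
\end{proof}

The non-overlapping local alignment problem~\cite{BNR96} asks for a heaviest set of axis-parallel
rectangles whose projections are disjoint on both axes. This is the separated case with $t=2$, so it
has a $2.733$-approximation with no restriction on nested projections.

\section{Conclusion and Open Problems}\label{sec:open}

The factor $2$ in the classical bounds for $t$-intervals is a true feature of the natural LP, and an
algorithm can avoid it by adding short inequalities and attenuating priorities.

Several questions remain. We have not determined the approximability of the problem, which for large
$t$ lies between roughly $t/12$ and $t+1$, and we do not claim that $c_t$ is the gap of our LP. For
separated $2$-intervals, Conjecture~\ref{conj:akz}(i) is true by the theorem of Tardos~\cite{Ta95}; our
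examples decide neither its weighted form nor part (ii) in that case. Finally, it would be interesting
to remove the factor $2$ from the approximation ratio for coloring $t$-interval graphs.

\appendix
\section{Technical Lemmas}\label{app:tech}

We use two standard algorithmic results.

\begin{theorem}[Weighted densest subgraph; see \cite{GGT89}]\label{thm:dense}
Let a graph have nonnegative rational values on its vertices and edges, and positive rational costs on
its vertices. In polynomial time one can find a nonempty vertex set $S$ that maximizes the total value
of the vertices and edges inside $S$ divided by the total cost of $S$.
\end{theorem}

\begin{theorem}[Ellipsoid method; see \cite{GLS88}]\label{thm:ell}
Let $P\subseteq[0,1]^n$ be defined by linear inequalities of encoding length at most $\varphi$. Suppose
that an oracle, given a rational point, either accepts it as a point of $P$ or returns one of these
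inequalities that it violates. There is a deterministic algorithm that, with time and number of queries
polynomial in $n$ and $\varphi$, finds an accepted point or correctly declares $P$ empty.
\end{theorem}

\begin{lemma}\label{lem:param}
The parameters $\mu$ and $\lambda$ satisfy~\eqref{eq:param}.
\end{lemma}

\begin{proof}
As $t\ge1$, we have $1/2<\kappa_*<1$, so $1/2<\kappa\le1$ and $1/4\le\mu\le\lambda\le1$. The number
$c=\kappa_*/(1-\kappa_*)$ satisfies $c^2/(c+1)=\kappa_*^2/(1-\kappa_*)=t$, so $c=c_t$. Substituting
$t=\kappa_*^2/(1-\kappa_*)$ gives
\[
\frac{t+\kappa_*^2}{2\kappa_*-\kappa_*^2}=\frac{\kappa_*}{1-\kappa_*}=c_t .
\]
Passing from $\kappa_*$ to $\kappa$ does not decrease the denominator on the left. It increases the
numerator, which is at least $1$, by at most $2\delta$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $p>0$ and $p_1\ge\dots\ge p_k>0$, where $k\ge1$, and let
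$a=\max\{0,\,p-(p_2+\dots+p_k)\}/p_1$. Then
\[
\sum_{i=1}^k\frac{p_i}{p_i+p}\ \ge\ \frac1{1+a}.
\]
\end{lemma}

\begin{proof}
Scale so that $p=1$, and let $Q=p_2+\dots+p_k$. The sum is at least $(p_1+Q)/(p_1+1)$. If $Q\ge1$, this
is at least $1$. Otherwise $Q=1-ap_1$ with $a>0$, and $Q\ge0$ gives $p_1\le1/a$. Hence
\[
\frac{p_1+Q}{p_1+1}=1-a\cdot\frac{p_1}{p_1+1}\ \ge\ 1-\frac{a}{1+a}=\frac1{1+a}.\qedhere
\]
\end{proof}

\end{document}
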